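\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tl}{\tilde\ell}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Efficient Estimation and Optimal Design for Semiparametric Models and Two-phase Samples, with Application to Cox Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted likelihood carries the large sample theory of a semiparametric model over from complete data to two phase samples, but loses efficiency on the way.
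We show that efficiency can be carried over as well.
In an arbitrary model, if the parameter and the distribution of the data can be estimated efficiently from complete observations, then the parameter can be estimated efficiently from Bernoulli, stratified or rejective two phase samples.
The phase one variables may take values in any standard Borel space.
No smoothness, rate or Donsker conditions are added, and no working models are used.
We also determine the smallest local asymptotic minimax risk achievable by any estimator and any design, however adaptive, that measures a given fraction of the subjects.
One two wave procedure comes within any prescribed factor of this risk at every distribution in the model, and under a uniformity condition attains it exactly.
All hypotheses are verified for Cox regression with time-dependent covariates, delayed entry and recurrent events, leaving the distributions of censoring, covariates and auxiliary variables unspecified.
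\end{abstract}

\section{Introduction}

In the two phase design of Neyman (1938), inexpensive variables are recorded for a large sample and used to select a subsample for costly measurement.
Breslow and Wellner (2007) showed that the conditions which justify maximum likelihood in a semiparametric model with complete data also justify weighted likelihood (WL) with two phase data; see also Saegusa and Wellner (2013).
They identified inefficiency as the chief weakness of WL.
This leaves two questions. Is there an equally general passage from complete data to \emph{efficient} two phase estimators? And how precise can a study be when the design is also chosen in the best way?

Robins, Rotnitzky and Zhao (1994) characterized the efficient influence function by an operator equation.
Nan, Emond and Wellner (2004) worked it out for Cox regression, and Chiba and Morikawa (2026) extended the bound to dependent designs.
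When the complete data model is unrestricted, the bound is reached by augmenting WL with a regression on the phase one variables (Robins and Ritov, 1997; Qiu et al., 2026).
In a restricted model such augmentation is generally not enough.
Estimators based on working models attain the bound where those models are correct.
Estimators that attain it throughout the model have been constructed case by case.
Some require discrete strata or covariates (Breslow, McNeney and Wellner, 2003; Nan, 2004).
Others smooth over the phase one variables (Robins, Hsieh and Newey, 1995; Zeng and Lin, 2014; Tao, Zeng and Lin, 2017).
Chiba and Morikawa treat means and conditional mean regression.

Work on design has a similar division.
Versions of Neyman allocation, estimated from earlier waves, are available for weighted estimators and unrestricted models (Chen and Lumley, 2020; Wang, Wang and Miao, 2023; Kluger and Bates, 2026).
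Armstrong (2022) proved, for means, treatment effects and parameters with influence functions of the same form, that no adaptive design improves on the optimized i.i.d.\ bound.
For efficient estimation in regression models, Tao, Zeng and Lin (2020) derived optimal designs when the effect of the costly covariate is small.

The purpose of this paper is to answer both questions for general models.
Theorem 1 converts efficient complete data estimators into an efficient two phase estimator, using nothing about them except their asymptotic expansions.
Theorems 2 and 3 identify the best risk over all designs and estimators.
Theorem 4 verifies the hypotheses for the Cox model.
Two observations drive the proofs.
First, two efficient estimators with the same influence function have the same error to first order, which removes the bias of a one-step estimator without any rate condition.
Second, the operator equation can be solved consistently from the complete data estimators alone.

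\section{Notation, Assumptions and Problem Statement}

Let $W=(X,U)$, where $X$ denotes the complete data and $U$ the auxiliary variables.
At phase one we observe $V_i=V(W_i)$ for an i.i.d.\ sample $W_1,\ldots,W_N$ from $P$.
At phase two we observe $W_i$ when $\xi_i=1$.
All sample spaces are standard Borel.
The model $\cP$ restricts the law of $X$ and leaves that of $U$ given $X$ free.
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(P)$, summed over components for vectors; operators act componentwise.
For an i.i.d.\ sample of size $n$, $\PP_n$ is the empirical measure and $\GG_n=\sqrt n(\PP_n-P)$.

We use the terminology of van der Vaart (1998, Chapter 25).
At each $P$ the law of $X$ has a linear tangent set with closure $\cT_X$.
Adding the bounded functions $r$ with $\E(r|X)=0$, which are scores for the law of $U$ given $X$, gives a tangent set $\dot\cP$ with closure $\cT$.
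For each $u\in\dot\cP$ fix a path in $\cP$ with score $u$, and let $P_{N,u}$ be its value at $N^{-1/2}$.
The orthogonal projection $\Pi$ onto $\cT$ maps functions of $X$ into $\cT_X$, and
\begin{equation}\label{eq:Pi}
\Pi s=s-\E(s|X)+\Pi\,\E(s|X).
\end{equation}
Let $\cN$ be the space of mean zero functions orthogonal to $\cT$. Its members are functions of $X$.
The parameter $\theta\in\RR^p$ is a pathwise differentiable function of the law of $X$, with efficient influence function $\tl\in\cT_X^p$, $\tl\ne0$.

Choose countable algebras generating the Borel sets for $X$, $V$ and $W$, the last containing the other two.
Let $\cG_X$, $\cG_V$ and $\cG$ be the corresponding countable classes of simple functions with rational values.
They are dense in the respective $L_2$ spaces for every $P$.
The following assumptions concern only statistics computed from complete data $X_1,\ldots,X_n$, and are to hold at every $P\in\cP$.
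\begin{description}
\item[A1] There is an estimator $T_n$ with $\sqrt n(T_n-\theta)=\GG_n\tl+o_p(1)$.
\item[A2] For each $g\in\cG_X$ there is an estimator $\hat P_ng$ with $\sqrt n(\hat P_ng-Pg)=\GG_n\Pi g+o_p(1)$.
\item[A3] There are finite sets $\cG_{X,n}\uparrow\cG_X$, not depending on $P$, such that
$\sqrt n(\hat P_ng_n-Pg_n)=\GG_n\Pi g+o_p(1)$ whenever $g_n\in\cG_{X,n}$ and $g_n\to g$ in $L_2(P)$.
\end{description}
Thus \textbf{A1} and \textbf{A2} say that $\theta$ and the law of $X$ are efficiently estimable, and \textbf{A3} adds continuity.
If $\hat P_n$ is linear and continuous in probability on $L_2$, as is any reweighting of the sample, and is efficient for each fixed $g\in L_2$, then \textbf{A3} follows from the Banach--Steinhaus theorem.
Appendix D shows that \textbf{A1} alone does not imply our results.

The next condition is often easier to check, since it calls for no efficient estimator.
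It implies \textbf{A1}--\textbf{A3} (Appendix B).
\begin{description}
\item[A4] There are statistics $T_n'$ and $D_{n,1},D_{n,2},\ldots$ with
\[
\sqrt n(T_n'-\theta)=\GG_n\varphi+o_p(1),\qquad \sqrt nD_{n,k}=\GG_nd_k+o_p(1),
\]
where $\varphi-\tl\in\cN^p$ and the closed linear span of the $d_k$ is $\cN$.
Moreover $\cP$ is an increasing union of sets $\cP_j$ such that, for each fixed $j$ and $k$, the expansions are uniform and $|\varphi|^2$ and $d_k^2$ are uniformly integrable on $\cP_j$.
Each of the chosen paths stays in some $\cP_j$ near its origin.
\end{description}
Typically the $D_{n,k}$ are weighted sums of residuals from the fitted model.

When the design is given to us we assume the following.
\begin{description}
\item[D1] The law of $(\xi_1,\ldots,\xi_N)$ given $W_1,\ldots,W_N$ depends only on $V_1,\ldots,V_N$, and not on $P$.
For a known $\sigma>0$ there are known functions $\pi_i=\pi_{N,i}(V_1,\ldots,V_N)\in[\sigma,1]$ with $N^{-1}\sum_i|\pi_i-\pi(V_i)|=o_p(1)$, where $\pi$ may depend on $P$.
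\item[D2] If $H$ is the first or the second half of $\{1,\ldots,N\}$, the law of $(W_1,\ldots,W_N,(\xi_i)_{i\in H})$ is contiguous with respect to its law under Bernoulli sampling with probabilities $\pi_i$.
\end{description}
Bernoulli sampling satisfies \textbf{D2} trivially.
Appendix C verifies it for finite population stratified sampling and for rejective sampling.

For $0\le\pi\le1$ define the self-adjoint operator
$M_\pi s=\E(s|V)+\pi(V)\{s-\E(s|V)\}$.
With $q_s=\tr\Var(s|V)$,
\begin{equation}\label{eq:form}
\langle s,M_\pi s\rangle=\|\E(s|V)\|^2+P(\pi q_s).
\end{equation}
If $\pi\ge\sigma$ this lies between $\sigma\|s\|^2$ and $\|s\|^2$, so
\begin{equation}\label{eq:operator}
\Pi M_\pi s=\tl
\end{equation}
has a unique solution $s_\pi\in\cT^p$, and
\begin{equation}\label{eq:residual}
\|s-s_\pi\|\le\sigma^{-1}\|\Pi M_\pi s-\tl\|\qquad\mbox{for all }s\in\cT^p.
\end{equation}
Put $a_\pi=\E(s_\pi|V)$ and $f_\pi=M_\pi s_\pi$.
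Then $Pf_\pi=0$ and $\Pi f_\pi=\tl$. Hence $f_\pi-\tl\in\cN^p$, and $f_\pi$ is a function of $X$.
The efficient influence function of Robins, Rotnitzky and Zhao and its variance under Bernoulli sampling are
\[
\psi_\pi=a_\pi+\xi(s_\pi-a_\pi)=a_\pi+\frac{\xi}{\pi}(f_\pi-a_\pi),\qquad \Sigma_\pi=P(s_\pi\tl^{\,T}).
\]
Our problem is to attain $\Sigma_\pi$ at every $P$, and then to optimize over designs.

\section{Efficient Estimator}

Call a number depending on $P$ \emph{estimable} if it has an estimator, based on an i.i.d.\ sample $W_1,\ldots,W_m$, that is consistent at every $P\in\cP$.
Call a function $x=x_P\in L_2(P)$ \emph{learnable} if it has an estimator $\hat x_m$, taking for each $m$ finitely many values in $\cG$, with $\|\hat x_m-x\|=o_p(1)$ at every $P$.
Vectors are treated componentwise.
No rate is implied. By using only a slowly growing part of the sample, we can make the sets of values grow as slowly as we wish.

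Appendix A shows that under \textbf{A1}, \textbf{A2} and \textbf{D1} the functions $f_\pi$ and $a_\pi$ are learnable, by estimators with values in $\cG_X^p$ and $\cG_V^p$, and that $\Sigma_\pi$ is estimable.
Carry out the following steps separately on each half $H$ of the subjects.
\begin{enumerate}
\item Retain each phase two subject, independently, with probability $\sigma/\pi_i$.
\item Take as a pilot sample the first $m$ retained subjects among the first $\lfloor\sqrt N\rfloor$ members of $H$. From it compute estimates $\hat f$ and $\hat a$ of $f_\pi$ and $a_\pi$.
\item Let $H'$ consist of the other members of $H$, and let $S$ be the first $n=\lfloor\sigma|H'|/2\rfloor$ retained subjects in $H'$. Compute $T_n$ and $\hat P_n\hat f$ from $S$.
\item Set
\begin{equation}\label{eq:estimator}
\hat\theta_H=T_n-\hat P_n\hat f+\frac1{|H'|}\sum_{i\in H'}\Big[\hat a(V_i)+\frac{\xi_i}{\pi_i}\{\hat f(X_i)-\hat a(V_i)\}\Big].
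\end{equation}
\end{enumerate}
Here $m\le\sigma\sqrt N/2$ tends to infinity slowly enough that $\hat f\in\cG_{X,n}^p$.
If too few subjects are retained, set $\hat\theta_H=0$.
The estimator $\hat\theta$ is the average of the two $\hat\theta_H$.

Step 1 is a form of inverse sampling (Hinkins, Oh and Scheuren, 1997), and (\ref{eq:estimator}) is a one-step estimator with sample splitting (Schick, 1986; Klaassen, 1987).
The essential point is that the initial estimator $T_n$ and the centering $\hat P_n\hat f$ are both efficient and are computed from the same subsample.

\section{Asymptotic Distribution of the Estimator}

\head{Theorem 1.}{\it Under {\bf A1}--{\bf A3} and {\bf D1}--{\bf D2}, at every $P\in\cP$,
\begin{equation}\label{eq:main}
\sqrt N(\hat\theta-\theta)=\frac1{\sqrt N}\sum_{i=1}^N\psi_\pi(W_i,\xi_i)+o_p(1).
\end{equation}
For every $u\in\dot\cP$, the law of $\sqrt N\{\hat\theta-\theta(P_{N,u})\}$ under $P_{N,u}$ converges to $N_p(0,\Sigma_\pi)$.
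The pilot sample provides a consistent estimator of $\Sigma_\pi$.}

\head{Proof.}
Drop the subscript $\pi$ and fix a half $H$.
Suppose first that sampling is Bernoulli with probabilities $\pi_i$.
Given all the $W_i$, the indicators of being sampled and retained are then independent with success probability $\sigma$.
Thus enough subjects are retained with probability tending to one, and given this event the pilot and $S$ are independent i.i.d.\ samples from $P$.
Write
\begin{equation}\label{eq:split}
\hat\theta_H-\theta=\big\{T_n-\theta-(\hat P_n\hat f-P\hat f)\big\}
+\frac1{|H'|}\sum_{i\in H'}\Big[\hat f(X_i)-P\hat f+\Big(\frac{\xi_i}{\pi_i}-1\Big)(\hat f-\hat a)(W_i)\Big].
\end{equation}

Choose $\delta_N\to0$ with $\Pr(\|\hat f-f\|>\delta_N)\to0$.
Since \textbf{A3} holds for every sequence converging to $f$, its remainder tends to zero in probability uniformly over the members of $\cG_{X,n}^p$ within $\delta_N$ of $f$.
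As $\hat f$ is independent of $S$,
\[
\sqrt n(\hat P_n\hat f-P\hat f)=\GG_n\Pi f+o_p(1)=\GG_n\tl+o_p(1).
\]
By \textbf{A1}, and because $n$ is proportional to $N$, the term in braces in (\ref{eq:split}) is $o_p(N^{-1/2})$.

In the second term replace $(\hat f,\hat a)$ by $(f,a)$.
Given the pilot, the changes in the summands have mean zero and are uncorrelated.
The change in the average therefore has conditional mean square at most
\[
|H'|^{-1}\big\{\|\hat f-f\|^2+\sigma^{-1}\|\hat f-f-\hat a+a\|^2\big\}=o_p(N^{-1}).
\]
The $i$th summand is now $a(V_i)+\xi_i\{\pi(V_i)/\pi_i\}(s-a)(W_i)$.
Given all the $V_i$ and $\xi_i$, the variables $(s-a)(W_i)$ are independent with mean zero.
Also $N^{-1}\sum|\pi_i-\pi(V_i)|^2q_s(V_i)=o_p(1)$, by \textbf{D1} and truncation of the integrable function $q_s$.
Hence the ratio $\pi(V_i)/\pi_i$ may be replaced by one.
Restoring the $\lfloor\sqrt N\rfloor$ omitted terms, which are uncorrelated with mean zero, gives
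\[
\hat\theta_H-\theta=|H|^{-1}\sum_{i\in H}\psi(W_i,\xi_i)+o_p(N^{-1/2}).
\]
Truncation and Chebyshev's inequality also give $|H|^{-1}\sum_H\xi_ig(V_i)=P(\pi g)+o_p(1)$ for integrable $g$.

These two statements, like consistency of the pilot estimate of $\Sigma$, involve only the $W_i$, the indicators in $H$ and the independent randomization of step 1.
By \textbf{D2} they hold under the actual design.
Averaging over the halves yields (\ref{eq:main}) and
\begin{equation}\label{eq:lln}
\frac1N\sum_{i=1}^N\xi_ig(V_i)=P(\pi g)+o_p(1)\qquad\mbox{for every integrable }g.
\end{equation}

Now let $u\in\dot\cP$ and $\bar u=\E(u|V)$, and split $(\psi,u)$ into $(a,\bar u)$ and $(\xi(s-a),u-\bar u)$.
Given all the $V_i$ and $\xi_i$, the second parts are independent across subjects with mean zero, by \textbf{D1}.
Their average covariance converges by (\ref{eq:lln}).
They satisfy Lindeberg's condition, being dominated by i.i.d.\ square integrable variables.
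The first parts are functions of the conditioning variables and obey the ordinary central limit theorem.
So $N^{-1/2}\sum(\psi,u)$ is asymptotically normal, with the covariance it has under Bernoulli sampling with probabilities $\pi(V_i)$.
In particular the cross covariance is $P(uM_\pi s)=P(u\tl)$, the derivative of $\theta$ along the path.
The log likelihood ratio of all the variables under $P_{N,u}$ to $P$ is $\GG_Nu-\|u\|^2/2+o_p(1)$, so Le Cam's third lemma completes the proof.
\done

The argument also covers multiphase and non-monotone designs, and indeed any known loss of information that leaves a positive chance of complete observation.

\head{Corollary 1.}{\it Suppose that i.i.d.\ observations $O_i$ are generated from the $W_i$ by a known Markov kernel.
Suppose that $O$ determines an indicator $\xi$, that it determines $W$ when $\xi=1$, and that $\pi(W)=\Pr(\xi=1|W)\ge\sigma$.
Under {\bf A1}--{\bf A3} there is an estimator of $\theta$ based on the $O_i$ that is efficient at every $P\in\cP$.}

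\head{Proof.}
Replace $M_\pi$ by $Ms=\E\{\E(s|O)|W\}$.
Since $\langle s,Ms\rangle=\|\E(s|O)\|^2\ge\sigma\|s\|^2$, equation (\ref{eq:operator}) has a unique solution $s$ and (\ref{eq:residual}) holds.
Put $f=Ms$ and $\psi=\E(s|O)$.
The function $\psi$ lies in the closure of the observed data scores $\E(u|O)$, and its covariance with $\E(u|O)$ is $P(u\tl)$. It is thus the efficient influence function.
Retain complete cases with probability $\sigma/\pi(W_i)$, and simulate a fresh $O$ for each pilot subject.
Appendix A, applied to the pairs $(W,O)$, shows that $f$ and $\psi$ are learnable.
In (\ref{eq:estimator}) use the summand
$\hat\psi(O)+\xi\{\hat f-\E(\hat\psi|W)\}/\pi(W)$,
where the conditional expectation is computed from the kernel.
Given the pilot, this has mean $P\hat f$ and converges to $\psi$ in mean square.
The term in braces in (\ref{eq:split}) is negligible as before.
\done

\section{A Lower Bound for All Designs}

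We now drop \textbf{D1} and \textbf{D2}.
A \emph{design} is any rule that, having seen $V_1,\ldots,V_N$, selects subjects one at a time and observes their $W_i$.
Each choice, and the decision to stop, may depend on everything seen so far and on external randomization.
A \emph{procedure} is a sequence of designs and estimators. Its local asymptotic minimax risk is
\[
R(P)=\sup_{c,F}\ \limsup_{N\to\infty}\ \max_{u\in F}\ \E_{P_{N,u}}\big[c\wedge N|\hat\theta-\theta(P_{N,u})|^2\big],
\]
the supremum being over $c<\infty$ and finite $F\subset\dot\cP$.
Other quadratic losses are obtained by a linear transformation of $\theta$.
For $0\le\pi\le1$, a budget $0<\rho<1$ and $\lambda\ge0$, define
\begin{align*}
v(\pi)&=\sup_{s\in\cT^p}\big\{2\langle\tl,s\rangle-\langle s,M_\pi s\rangle\big\},\\
\Psi(s,\lambda)&=2\langle\tl,s\rangle-\|\E(s|V)\|^2-\rho\lambda-P(q_s-\lambda)_+ .
\end{align*}
When $\pi$ is bounded away from zero, $v(\pi)=\langle\tl,s_\pi\rangle=\tr\Sigma_\pi$.

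The set $\{\pi:0\le\pi\le1,\ P\pi\le\rho\}$ is convex and weak$^*$ compact in $L_\infty$.
By (\ref{eq:form}), the expression defining $v$ is affine and weak$^*$ continuous in $\pi$, and concave and continuous in $s$.
Sion's (1958) minimax theorem therefore allows the minimum over $\pi$ and the supremum over $s$ to be exchanged.
By the Neyman--Pearson lemma the largest value of $P(\pi q_s)$ is $\min_{\lambda\ge0}\{\rho\lambda+P(q_s-\lambda)_+\}$.
Consequently
\begin{equation}\label{eq:dual}
v_\rho:=\min_{P\pi\le\rho}v(\pi)=\sup_{s\in\cT^p,\ \lambda\ge0}\Psi(s,\lambda).
\end{equation}
Note that $0<\|\tl\|^2\le v_\rho\le\|\tl\|^2/\rho$.

\head{Theorem 2.}{\it Every procedure with $\sum\xi_i\le\rho N$ has $R(P)\ge v_\rho$.
Every procedure whose design satisfies (\ref{eq:lln}) at $P$ has $R(P)\ge v(\pi)$.
Both bounds hold with $\liminf$ in place of $\limsup$.}

\medskip
The second bound, applied to linear combinations of the components of $\theta$, confirms that the estimator of Theorem 1 is efficient. It is a minimax counterpart of the convolution theorem of Chiba and Morikawa (2026).
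The proof combines the martingale structure of adaptive likelihoods, as in Armstrong (2022), with the van Trees argument (Gill and Levit, 1995).

\head{Proof.}
Fix $s\in\dot\cP^p$ and $\varepsilon>0$.
Let $w$ be a smooth density supported in a closed ball $B\subset\RR^p$ with $\int|\nabla w|^2/w<\varepsilon$.
Truncate and center $s$ to get mean zero functions $z=z_N$ with $\|z-s\|\to0$ and $\sup|z|=o(\sqrt N)$.
For $h\in B$ let $dQ_h=(1+h^Tz/\sqrt N)\,dP$, and write $\E_h$ for expectation when sampling from $Q_h$.

By induction on the steps of the design, the unselected $W_i$ are independent given what has been observed, each with its conditional law given $V_i$.
With $\bar z=\E(z|V)$, the likelihood ratio of the observed data is therefore
\[
\prod_i\{1+h^Tz(W_i)/\sqrt N\}^{\xi_i}\{1+h^T\bar z(V_i)/\sqrt N\}^{1-\xi_i}.
\]
Put $y=z/(1+h^Tz/\sqrt N)$ and $\bar y=\bar z/(1+h^T\bar z/\sqrt N)=\E_h(y|V)$. The score for $h$ is
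\[
L_h=N^{-1/2}\sum_i\{\bar y(V_i)+\xi_i(y-\bar y)(W_i)\}.
\]
Taken in order of selection, the terms $(y-\bar y)(W_i)$ are martingale differences given the phase one data.
Uniformly on $B$, the density of $Q_h$ tends to one uniformly and $\E_h(|y-\bar y|^2\,|\,V)\to q_s$ in $L_1(P)$. Hence
\begin{equation}\label{eq:info}
\E_h|L_h|^2=\|\E(s|V)\|^2+\E_h\frac1N\sum_i\xi_iq_s(V_i)+o(1).
\end{equation}
Since $\xi q\le\lambda\xi+(q-\lambda)_+$, the middle term is at most $\rho\lambda+P(q_s-\lambda)_++o(1)$ under the budget constraint.
Under (\ref{eq:lln}) it is bounded and tends to $P(\pi q_s)$ for each $h$, by contiguity and uniform integrability.

Let $\Gamma=P(\tl s^T)$, and let $Z$ be the point of the convex set $\Gamma B$ nearest to $\sqrt N\{\hat\theta-\theta(P)\}$.
Integration by parts gives
\[
\int\E_h\big[(Z-\Gamma h)^T(L_h+\nabla w/w)\big]w\,dh=\tr\Gamma=\langle\tl,s\rangle .
\]
Using $|x|^2\ge2x^Tx'-|x'|^2$ and $\E_hL_h=0$, we obtain
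\begin{equation}\label{eq:trees}
\sup_{h\in B}\E_h|Z-\Gamma h|^2\ge2\langle\tl,s\rangle-\int\E_h|L_h|^2w\,dh-\varepsilon .
\end{equation}

The total variation distance between $Q_h^N$ and $Q_{h'}^N$ is at most a constant times $|h-h'|$, and $Z$ is bounded.
So the supremum in (\ref{eq:trees}) exceeds the maximum over a fixed finite grid by at most $\varepsilon$.
For a grid point $h$ let $u=h^Ts$.
The Hellinger distance between $Q_h$ and $P_{N,u}$ is $o(N^{-1/2})$, so the two laws of the data merge in total variation.
Also $\sqrt N\{\theta(P_{N,u})-\theta(P)\}\to\Gamma h$.
For $c$ larger than the squared diameter of $\Gamma B$, the loss in the definition of $R$ is thus at least $|Z-\Gamma h|^2-o(1)$.
By (\ref{eq:info}) and (\ref{eq:trees}), $R(P)+2\varepsilon$ is at least $\Psi(s,\lambda)$ in the first case and $2\langle\tl,s\rangle-\langle s,M_\pi s\rangle$ in the second.
Both are continuous in $s$, and $\dot\cP^p$ is dense in $\cT^p$.
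\done

Suppose the supremum in (\ref{eq:dual}) is attained at $(s,\lambda)$.
An optimal $\pi$ must then give equality in $P(\pi q_s)\le\rho\lambda+P(q_s-\lambda)_+$.
It samples everyone with $q_s(V)>\lambda$ and no one with $q_s(V)<\lambda$.
This is the general form of the threshold rule of Tao, Zeng and Lin (2020).
In particular the optimal probabilities may vanish, so Theorem 1 cannot simply be applied to them.

\section{Sampling with an Estimated Design}

A \emph{two wave} procedure first measures $m=\lfloor\sqrt N\rfloor$ subjects as a pilot.
It then draws a Bernoulli sample from the others with probabilities chosen from the pilot.
Sampling halts if the budget $\lfloor\rho N\rfloor$ is reached.

\head{Theorem 3.}{\it
(a) Under {\bf A1} and {\bf A2}, for each $\varepsilon>0$ there is a two wave procedure with $R(P)\le(1+\varepsilon)v_\rho(P)$ for every $P\in\cP$.
(b) Under {\bf A4} there is a two wave procedure with $R(P)=v_\rho(P)$ for every $P\in\cP$.}

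\head{Proof.}
We let the pilot choose from a countable list of \emph{candidates}.
A candidate consists of $\pi\in\cG_V$ with values in $(0,1]$ and least value $\sigma$, functions $f\in\cG_X^p$ and $a\in\cG_V^p$, and a complete data estimator $C_n$ of $\theta-Pf$ with influence function $e$.
In the two cases we take
\begin{align*}
\mbox{(a)}\quad&C_n=T_n-\hat P_nf,&e&=\tl-\Pi f,\\
\mbox{(b)}\quad&C_n=T_n'-\textstyle\sum_k\gamma_kD_{n,k}-\PP_nf,&e&=\varphi-\textstyle\sum_k\gamma_kd_k-f+Pf,
\end{align*}
with finitely many nonzero rational vectors $\gamma_k$.
The candidate samples the $N'=N-m$ remaining subjects with probabilities $\pi(V_i)$ and thins them as in \S3.
It computes $C_n$ from the first $n=\lfloor\sigma N'/2\rfloor$ retained, and adds the average of $a+\xi(f-a)/\pi$ over the $N'$ subjects.
Put
\[
b=(2/\sigma)^{1/2}\|e\|+\big[\tr\Var\{a+\xi(f-a)/\pi\}\big]^{1/2}.
\]
Ignoring the budget for now, Minkowski's inequality and the central limit theorem show that the resulting estimator satisfies, for every $c$,
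\begin{equation}\label{eq:candidate}
\E\big[c\wedge N|\hat\theta-\theta|^2\big]\le b^2+o(1).
\end{equation}
In case (a) this also holds under $P_{N,u}$, with $\theta$ evaluated at $P_{N,u}$ and $b$ at $P$, because $T_n$ and $\hat P_nf$ are regular.
In case (b) it holds uniformly on each $\cP_j$.
By Proposition A.3, $b$ is estimable, and in case (b) uniformly so on each $\cP_j$.

We claim that at every $P$
\begin{equation}\label{eq:rich}
\inf\{b^2:\ \mbox{candidates with }P\pi<\rho\}\le v_\rho .
\end{equation}
Let $\pi^*$ attain (\ref{eq:dual}) and put $\pi'=(1-\delta)\pi^*+\delta\rho/2$.
Then $P\pi'<\rho$ and $M_{\pi'}\ge(1-\delta)M_{\pi^*}$, so $v(\pi')\le v_\rho/(1-\delta)$.
Approximate $\pi'$ in probability by $\pi\in\cG_V$ with values in $[\delta\rho/4,1]$.
By (\ref{eq:residual}),
$\|s_\pi-s_{\pi'}\|\le4(\delta\rho)^{-1}\|(M_\pi-M_{\pi'})s_{\pi'}\|\to0$,
so $v(\pi)\to v(\pi')$.
For fixed $\pi$ let $f\to f_\pi$ and $a\to a_\pi$, and in case (b) let $\sum\gamma_kd_k\to\varphi-f_\pi\in\cN^p$.
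Then $e\to0$ and $b^2\to\tr\Sigma_\pi=v(\pi)$. This proves (\ref{eq:rich}).

For (a), list all triples consisting of a candidate, a function $g\in\cG^p$ and a rational $\lambda\ge0$, each triple infinitely often.
The numbers $\Psi(\Pi g,\lambda)$ are estimable by Appendix A, and their supremum is $v_\rho$.
Select the first index $k\le m$ whose pilot estimates satisfy
\[
P\pi_k<\rho-1/k\qquad\mbox{and}\qquad b_k^2<(1+\varepsilon)\Psi(\Pi g_k,\lambda_k);
\]
if there is none, stop and report zero.
By (\ref{eq:dual}) and (\ref{eq:rich}) the true values satisfy both inequalities for some $k_0=k_0(P)$.
With probability tending to one under $P$, and hence under $P_{N,u}$, the selected index belongs to the finite set of $k\le k_0$ with $P\pi_k\le\rho-1/k$ and $b_k^2\le(1+\varepsilon)v_\rho$.
For these $k$ the budget is reached with probability tending to zero.
The remaining subjects are independent of the pilot, so (\ref{eq:candidate}) gives (a).

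For (b), list the candidates.
By uniformity we can let $K=K_N\to\infty$ so slowly that the following hold for all $k\le K$ and all laws in $\cP_K$.
First, (\ref{eq:candidate}) holds with $c=K$ and remainder $1/K$.
Second, outside an event of probability $K^{-2}$, the pilot estimates of $b_k$ and $P\pi_k$ err by less than $K^{-2}$, and the fraction of subjects that candidate $k$ measures is less than $P\pi_k+K^{-2}$.
Among the $k\le K$ with $\PP_m\pi_k\le\rho-1/K$, select the index $\hat k$ with the smallest $\hat b_k$, again stopping if there is none.

Fix $P$, $u$ and a candidate $k_0$ with $P\pi_{k_0}<\rho$.
Eventually $P_{N,u}\in\cP_K$, so the budget is reached with probability tending to zero.
By contiguity, under $P_{N,u}$ the index $k_0$ is eligible with probability tending to one and $\hat b_{k_0}=b_{k_0}(P)+o_p(1)$.
Hence $b_{\hat k}(P_{N,u})\le b_{k_0}(P)+o_p(1)$.
Conditioning on the pilot, and recalling that the loss is bounded, gives $R(P)\le b_{k_0}^2(P)$.
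Now apply (\ref{eq:rich}) and Theorem 2.
\done

\section{Application to the Cox Proportional Hazards Model}

We use the counting process formulation of Andersen and Gill (1982).
Here $X$ consists of three paths on $[0,\tau]$: a counting process $\sN$, an at risk indicator $Y$ and a covariate process $Z\in\RR^p$. The last two are left continuous with right limits.
In the right continuous filtration generated by $X$,
\[
\sM(t)=\sN(t)-\int_0^tw\,d\Lambda,\qquad w(t)=Y(t)e^{\beta^TZ(t)},
\]
is a martingale.
For a bounded predictable process $h$ define, with $0/0=0$,
\[
\bar h(t)=\frac{P\{w(t)h(t)\}}{Pw(t)},\qquad r_h=\int_0^\tau(h-\bar h)\,d\sM,\qquad \tilde I=P(r_Zr_Z^T).
\]
The model contains all such laws for which $Z$ is bounded, $\Lambda$ is continuous and finite, and $\tilde I$ is nonsingular. The parameter is $\theta=\beta$.
The paths may be confined to any Borel set, for example to single failures with fixed covariates.
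No lower bound on $\Pr\{Y(t)=1\}$ is required.

\head{Theorem 4.}{\it This model satisfies {\bf A4}. Thus Theorems 1--3 and Corollary 1 hold for $\beta$, whatever the phase one variables.}

\head{Proof.}
We first identify $\cN$.
On the predictable sets let $\mu(B)=\E\int1_Bw\,d\Lambda$.
The map $h\mapsto\int h\,d\sM$ is an isometry of $L_2(\mu)$ onto a closed space $\cM$.
Let $\cM^\perp$ be its orthogonal complement among the mean zero functions of $X$.

Bounded functions are dense in $\cM^\perp$.
Indeed, for bounded mean zero $g$ we have $|P(g\int h\,d\sM)|\le2\sup|g|\int|h|\,d\mu$.
So the projection of $g$ on $\cM$ is $\int h_g\,d\sM$ with $|h_g|\le2\sup|g|$.
The functions $r=g-\int h_g\,d\sM$ are dense in $\cM^\perp$.
Take the conditional expectation of $r$ given the history up to the $j$th event or $\tau$, whichever comes first.
By optional stopping it is bounded and belongs to $\cM^\perp$, and it converges to $r$ as $j\to\infty$.

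Let $r\in\cM^\perp$ be bounded, and let $\kappa=\alpha^TZ+\kappa_0$ with $\kappa_0$ a bounded function of time. Define
\[
\frac{dP_\epsilon}{dP}=(1+\epsilon r)\exp\Big\{\epsilon\int\kappa\,d\sN-\int(e^{\epsilon\kappa}-1)w\,d\Lambda\Big\}.
\]
Under $(1+\epsilon r)\,dP$ the integral $\int h\,d\sM$ has mean zero for every bounded predictable $h$, so the compensator of $\sN$ is unchanged.
By Girsanov's theorem for point processes (Jacod, 1975), the exponential factor multiplies the intensity by $e^{\epsilon\kappa}$.
Thus $P_\epsilon$ has parameters $\beta+\epsilon\alpha$ and $e^{\epsilon\kappa_0}d\Lambda$.
Since the compensator is bounded, $\sN(\tau)$ has all exponential moments.
Dominated convergence then shows that the path has score $r+\int\kappa\,d\sM$ and that $\tilde I$ is continuous along it.

These scores form our tangent set.
As $\bar h$ is the projection of $h$ in $L_2(\mu)$ on the functions of time, $\tl=\tilde I^{-1}r_Z$.
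Moreover $\cN\subset\cM$, and the projection of $\int h\,d\sM$ on $\cN$ is
\[
d(h)=r_h-P(r_hr_Z^T)\tilde I^{-1}r_Z .
\]
The predictable $\sigma$-field is generated by the sets $(t,\tau]\times B$, with $t$ rational and $B$ determined by the paths on $[0,t]$. It is therefore countably generated.
Let $h_1,h_2,\ldots$ be the indicators of a countable generating algebra.
They span a dense subspace of $L_2(\mu)$, so the $d_k=d(h_k)$ have closed span $\cN$ at every $P$.

It remains to produce the statistics.
Let $\cP_j$ consist of the laws for which $|Z|$, $|\beta|$, $\Lambda(\tau)$ and the norm of $\tilde I^{-1}$ are at most $j$.
Each path above stays in some $\cP_j$ for small $\epsilon$.
On $\cP_j$ the functions $\tl$ and $d_k$ are bounded by a constant times $1+\sN(\tau)$, so their squares are uniformly integrable.
All bounds below are uniform on $\cP_j$.
For $h=Z$ or $h=h_k$ let
\[
U_n(h;b)=\frac1n\sum_{i=1}^n\int\{h^{(i)}-\bar h_n(b)\}\,d\sN_i ,
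\]
where $h^{(i)}$ is the value of $h$ for subject $i$ and $\bar h_n(b)$ is its average with weights $Y_ie^{b^TZ_i}$.
At $b=\beta$ we may replace $\sN_i$ by $\sM_i$.
Given the risk set at time $t$, the terms $w_i(h^{(i)}-\bar h)$ of its members are i.i.d., bounded and centered, and $\sum w_i$ is at least a constant times its size. Therefore
\begin{equation}\label{eq:riskset}
\E\Big[|\bar h_n(\beta)-\bar h|^2\sum_iw_i\Big]
=\E\frac{|\sum_iw_i(h^{(i)}-\bar h)|^2}{\sum_iw_i}\le C\qquad\mbox{for every }t.
\end{equation}
The martingale isometry now gives $U_n(h;\beta)=\PP_nr_h+O_p(n^{-1})$.

The derivative $-\partial U_n/\partial b^T$ is the integral against $n^{-1}\sum d\sN_i$ of the weighted covariance of $h$ and $Z$ in the risk set.
At $b=\beta$, replacing $\sN_i$ by its compensator and using (\ref{eq:riskset}) shows that it equals
\[
\int\PP_n\{w(h-\bar h)(Z-\bar Z)^T\}\,d\Lambda+O_p(n^{-1/2})=P(r_hr_Z^T)+O_p(n^{-1/2}).
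\]
The second derivatives of $U_n$ are bounded by $C\,\PP_n\sN(\tau)$ for all $b$.
Since $U_n(Z;\cdot)$ is the gradient of the concave log partial likelihood, its maximizer $\hat\beta$ lies within $O_p(n^{-1/2})$ of $\beta$.
Taylor's formula then gives
\[
\hat\beta-\beta=\PP_n\tl+O_p(n^{-1}),\qquad U_n(h_k;\hat\beta)=\PP_nd_k+O_p(n^{-1}).
\]
So \textbf{A4} holds with $T_n'=\hat\beta$ and $D_{n,k}=U_n(h_k;\hat\beta)$.
\done

\section{Discussion}

Once efficient estimation has been settled for a model with complete data, missingness by design raises no further obstacle to attaining the information bound.
The phase one data may be images, genomes or entire medical histories.
In the Cox model, censoring may depend arbitrarily on the covariates that are missing, and the coefficients need not be small for the design to be optimal.
Staggered entry, time-dependent covariates and repeated events, which Breslow and Wellner listed as lying outside their treatment, are all covered.
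Under \textbf{A4} two waves suffice: further adaptation cannot reduce the first order quadratic risk.

The results have limits.
Efficiency holds at each $P$ and along local alternatives. We do not claim that the variance approaches the bound uniformly over the model; see Robins and Ritov (1997) on this distinction.
The estimators are built for generality, with enumerations and slowly growing tuning sequences, and are not proposed for direct use.
The proof of Theorem 1 does, however, accept any consistent $\hat f\in\cG_{X,n}^p$ and any consistent $\hat a$, so practical learning methods may be substituted.
The sampling probabilities must be known.
Finally, efficient estimators rely on the model, and misspecification too slight to detect can offset their advantage over WL (Lumley, 2017).
Efficient estimation of $\Lambda$ as a process, and designs whose sampling fraction tends to zero, are not treated here.

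\section{Appendices}

\head{Appendix A. Learning the efficient influence function.}

Throughout, $\|\cdot\|_m$ is the empirical norm of an i.i.d.\ sample of size $m$, and functions may be vector valued.
The main tool turns estimable error bounds into a consistent estimator, with no knowledge of how fast the bounds can be estimated.

\head{Proposition A.1.}{\it Let $g_1,g_2,\ldots\in\cG$, and let $\Delta_k$ be estimable numbers with $\|g_k-x\|\le\Delta_k$ and $\inf_k\Delta_k=0$ at every $P$.
Then $x$ is learnable by an estimator with values among the $g_k$.}

\head{Proof.}
The $g_k$ are bounded, so we can let $K=K_m\to\infty$ so slowly that, whatever $P$,
$\max_{j,k\le K}\big|\,\|g_j-g_k\|_m-\|g_j-g_k\|\,\big|=o_p(1)$.
Let $\hat x$ minimize over $g_1,\ldots,g_K$ the criterion
\[
J(g)=\sum_{k\le K}2^{-k}\min\big\{1,(\|g-g_k\|_m-\hat\Delta_k)_+\big\}.
\]
Since $\|g_j-g_k\|-\Delta_k\le\Delta_j$, we have $J(g_j)\le\Delta_j+o_p(1)$ for each fixed $j$.
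Hence $J(\hat x)=o_p(1)$.
For each fixed $k$ it follows that $\|\hat x-g_k\|\le\Delta_k+o_p(1)$, and so $\|\hat x-x\|\le2\Delta_k+o_p(1)$.
\done

\head{Proposition A.2.}{\it
(i) If $x$ is learnable and $F$ is continuous with $|F(y)|\le C(1+|y|)$, then $F(x)$ is learnable. Norms and inner products of learnable functions are estimable.
(ii) A learnable function of $X$, or of $V$, can be learned with values in $\cG_X$, or in $\cG_V$.
(iii) If the $x_k$ are learnable, the $\Delta_k$ are estimable, $\|x_k-x\|\le\Delta_k$ and $\inf_k\Delta_k=0$, then $x$ is learnable.
(iv) Let $A=A_P$ be a map with $\|Ax-Ax'\|\le\|x-x'\|$. If $Ag$ is learnable for every $g\in\cG$, then $A$ preserves learnability. The same holds for maps on functions of $X$, with $\cG_X$ in place of $\cG$.}

\head{Proof.}
In (i) the map $x\mapsto F(x)$ is continuous on $L_2(P)$, by uniform integrability.
If the set of values of $\hat x$ grows slowly enough, $\|F(\hat x)-g\|_m$ is therefore consistent for $\|F(x)-g\|$.
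Apply Proposition A.1 to an enumeration of $\cG$ with these distances as bounds.
Taking $g=0$ gives norms, and polarization gives inner products.
For (ii) use an enumeration of $\cG_X$ or $\cG_V$ instead.
For (iii) use the doubly indexed family of functions $g_j\in\cG$ and bounds $\|g_j-x_k\|+\Delta_k$.
For (iv) apply (iii) with $x_k=Ag_k$ and $\Delta_k=\|g_k-x\|$.
\done

That asymptotic linearity makes the influence function estimable is an idea of Klaassen (1987). We need the following form of it.

\head{Proposition A.3.}{\it Suppose $\sqrt n\{Y_n-y(P)\}=\GG_ne+o_p(1)$ with $Pe=0$ at every $P$.
Then $\Var e$ is estimable and $e$ is learnable.
The variance estimator is uniformly consistent on any set of laws on which the expansion is uniform and $|e|^2$ is uniformly integrable.}

\head{Proof.}
By polarization we may take $Y_n$ to be scalar.
Divide the sample into pairs of disjoint blocks of size $n=\lfloor\sqrt m\rfloor$, and let $Y,Y'$ be the values of the statistic on a pair.
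The average over the pairs of $\cos\{\sqrt{n/2}\,(Y-Y')\}$ has variance tending to zero. Its mean tends to $\exp(-\Var e/2)$.
This proves the first claim.
The uniform version follows from Lindeberg's theorem along arbitrary sequences of laws.
Applying the first claim to $Y_n-\PP_ng$ shows that $\|e-g\|^2=\Var(e-g)+(Pg)^2$ is estimable for every $g\in\cG$.
Now use Proposition A.1.
\done

We can now justify the statements made in \S3 and \S6.
For $g\in\cG$, estimate $\E(g|V)$ by cell averages, zero on empty cells, over increasing finite partitions that exhaust the algebra for $V$.
With $k_m=o(m)$ cells, the mean squared distance to the population cell means is $O(k_m/m)$.
These means converge to $\E(g|V)$ by the martingale convergence theorem.
By Proposition A.2(iv), $\E(\cdot|V)$ thus preserves learnability, and likewise $\E(\cdot|X)$.

Under \textbf{A1} and \textbf{A2}, Proposition A.3 shows that $\tl$ and each $\Pi g$, $g\in\cG_X$, are learnable.
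By Proposition A.2(iv) and (\ref{eq:Pi}), $\Pi$ preserves learnability.
The map $s\mapsto q_s^{1/2}$ does not increase $L_2$ distances, and for $g\in\cG^p$ we have $q_g^{1/2}=\{\E(|g|^2|V)-|\E(g|V)|^2\}^{1/2}$.
So this map preserves learnability too, and $\Psi(\Pi g,\lambda)$ is estimable by Proposition A.2(i).

Under \textbf{D1}, $\|g-\pi\|^2$ is consistently estimated by $m^{-1}\sum\{g(V_i)-\pi_{m,i}\}^2$ for $g\in\cG_V$, so $\pi$ is learnable.
As $\pi$ is bounded, $M_\pi$ preserves learnability.
Finally let $g_k$ enumerate $\cG^p$, and put
\[
x_k=\Pi g_k,\qquad\Delta_k=\sigma^{-1}\|\Pi M_\pi x_k-\tl\|.
\]
The $x_k$ are learnable and dense in $\cT^p$, so the $\Delta_k$ are estimable with infimum zero.
By (\ref{eq:residual}) and Proposition A.2(iii), $s_\pi$ is learnable.
Hence so are $a_\pi$ and $f_\pi$, and $\Sigma_\pi=P(s_\pi\tl^{\,T})$ is estimable.

\head{Appendix B. Proof that A4 implies A1--A3.}

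We use a growing number of the $D_{n,k}$ as control variates, in the spirit of Chamberlain (1987).
Fix $K$ and let $d=(d_1,\ldots,d_K)^T$ and $D_n=(D_{n,1},\ldots,D_{n,K})^T$. Define
\[
\gamma_K(g)=\{P(dd^T)+K^{-1}\mathrm{Id}\}^{-1}P(dg),\qquad A_Kg=\gamma_K(g)^Td .
\]
The operator $A_K$ is self-adjoint with eigenvalues in $[0,1)$.
Let $A$ be the projection on $\cN$.
The vector $\gamma_K(g)$ minimizes $\|Ag-\gamma^Td\|^2+|\gamma|^2/K$, and the minimum tends to zero as $K\to\infty$ because the $d_k$ have closed span $\cN$.
So $A_Kg\to Ag$, and hence $A_{K_n}g_n\to Ag$ whenever $g_n\to g$ and $K_n\to\infty$.

Let $g$ be one of the first $K$ members of $\cG_X$.
The entries of $P(dd^T)$ and $P(dg)$ are bounded on $\cP_K$.
By Proposition A.3, applied to $(D_n,\PP_ng)$, they and hence $\gamma_K(g)$ have uniformly consistent estimators there.
Thus $\hat P_ng=\PP_ng-\hat\gamma_K(g)^TD_n$ satisfies, uniformly on $\cP_K$,
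\[
\sqrt n(\hat P_ng-Pg)=\GG_n(g-A_Kg)+o_p(1).
\]
In the same way $T_n=T_n'-\hat\gamma_K(\varphi)^TD_n$ has influence function $\varphi-A_K\varphi$, uniformly on $\cP_K$.
Let $K=K_n\uparrow\infty$ so slowly that, throughout $\cP_K$, the largest of these remainders exceeds $1/K$ with probability at most $1/K$.
Let $\cG_{X,n}$ consist of the first $K_n$ members of $\cG_X$.
Every $P$ eventually lies in $\cP_{K_n}$.
Since $\varphi-A\varphi=\tl$ and $g-Ag=Pg+\Pi g$, assumptions \textbf{A1}--\textbf{A3} follow.
\done

\head{Appendix C. Stratified and rejective sampling.}

\head{Proposition C.1.}{\it Fix finitely many strata defined by $V$, each of positive probability.
Suppose {\bf D1} holds and that, given the phase one data, the $\xi_i$ are independent Bernoulli$(\pi_i)$ variables conditioned on each stratum total being equal to its mean, assumed to be an integer.
Suppose that in each stratum either the $\pi_i$ are equal or $\pi<1$ with positive probability.
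Then {\bf D2} holds.}

\medskip
Equal $\pi_i$ give simple random sampling without replacement within strata. Unequal $\pi_i$ give rejective sampling.

\head{Proof.}
Condition on the $W_i$.
Under Bernoulli sampling let $B_j$ be the total in stratum $j$, with mean $n_j$ and variance $v_j$.
Let $B_j'$ be its part outside $H$, with variance $v_j'$.
The density of $(\xi_i)_{i\in H}$ relative to Bernoulli sampling is at most
\[
\prod_j\frac{\max_k\Pr(B_j'=k)}{\Pr(B_j=n_j)} .
\]
For a sum of independent Bernoulli variables, an integer mean is a mode (Darroch, 1964).
If such a sum has variance $v$, its largest atom lies between absolute positive multiples of $(1+v)^{-1/2}$.
The lower bound follows from Chebyshev's inequality. The upper follows by Fourier inversion, since the characteristic function has modulus at most $e^{-v(1-\cos t)}$.
The density is therefore at most $C\prod_j\{(1+v_j)/(1+v_j')\}^{1/2}$.
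Under either hypothesis the law of large numbers gives $v_j'\ge v_j/3$ with probability tending to one.
So the density is bounded on a phase one event whose probability tends to one, which implies contiguity.
\done

\head{Appendix D. Efficient estimability of $\theta$ alone does not suffice.}

Let $X=(X_1,X_2)$ have independent normal components with unit variances and means $\theta\in\RR$ and $\eta$, where $\eta$ lies in the Cantor set.
Every interval contains a subinterval of proportional length that misses this set. So no path has a nonzero derivative in $\eta$, and $\cT$ is spanned by $X_1-\theta$.
The sample mean of $X_1$ satisfies \textbf{A1}.
Take $V=X_1+X_2$ and Bernoulli sampling with $\pi=1/2$. Then
\[
\psi_\pi=\tfrac43\big\{\xi(X_1-\theta)+(1-\xi)(V-\theta-\eta)/2\big\}.
\]
Suppose some $\hat\theta$ satisfied (\ref{eq:main}) for all $(\theta,\eta)$.
With $\bar\xi$ the observed sampling fraction, we would have
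\[
\hat\eta:=\frac{\PP_N\{2\xi X_1+(1-\xi)V\}-(1+\bar\xi)\hat\theta}{1-\bar\xi}=\eta+o_p(N^{-1/2}).
\]
Give $\eta$ independent ternary digits, equal to $0$ or $2$ with equal probability, and choose $k$ with $3^{-k}\le N^{-1/2}<3^{1-k}$.
Points of the Cantor set with different $k$th digits are at least $3^{-k}$ apart.
By dominated convergence, $\hat\eta$ would identify the $k$th digit with probability tending to one.
But changing that digit moves the sample mean of $X_2$ by at most two standard errors.
Even with complete data and all the other digits known, the error probability is at least $\Pr\{N(0,1)>1\}$.
Hence no estimator is efficient throughout this model under two phase sampling.

\end{document}
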